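\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ract}{\triangleleft}

\begin{document}

\title[One-Sided Depth Two]{One-Sided Depth Two and the Duality of Bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadison and Szlach\'anyi attached a dual pair of bialgebroids to a ring
extension that has depth two on both sides. We decide whether one side
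suffices. In general it does not: over every nonzero commutative ring we
construct a biseparable extension of monoid algebras which is left but not
right depth two, and for which one of the two bialgebroid pairings is
degenerate. The same extension is left but not right quasi-Frobenius.
One side does suffice if the centralizer is semisimple, or if it is
semilocal and the extension is split, separable or left quasi-Frobenius.
We also give a $7$-dimensional biseparable extension of depth three which
is not quasi-Frobenius, and a finite dimensional one of depth two which is
not Frobenius.
\end{abstract}
\maketitle

\section{Introduction}

The bialgebroids of Takeuchi \cite{T2} and Lu \cite{Lu} are bialgebras
over a noncommutative base. Kadison and Szlach\'anyi \cite{KS} showed that
they arise from an algebraic form of the depth two condition for
subfactors. A ring extension $M|N$ is \emph{left D2} if $M\ot_N M$ is a
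direct summand of some $M^n$ as an $N$-$M$-bimodule, \emph{right D2} if
this holds for $M$-$N$-bimodules, and \emph{D2} if both hold. The main
result of \cite{KS} (Theorems 3.10, 4.1, 5.2 and Corollary 5.3 there)
states that for a D2 extension the rings $A=\End {}_NM_N$ and
$B=(M\ot_N M)^N$ are bialgebroids over the centralizer $R=C_M(N)$,
finitely generated projective on each side, and that the pairings
\begin{equation}\label{eq:pairings}
[\alpha,b]=\alpha(b^1)b^2,\qquad \langle b,\alpha\rangle=b^1\alpha(b^2)
\qquad(\alpha\in A,\ b\in B)
\end{equation}
identify $B$ with the left dual and with the right dual of $A$.

Kadison \cite{K1} later showed that the left D2 condition alone yields
the bialgebroid structures and the first duality. The second duality
rests on the right D2 condition. Whether one condition implies the other
is the question of \emph{chirality}; see \cite{K2,CIK}. The two
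conditions agree for Frobenius extensions \cite{KS,KK} and for Hopf
subalgebras of finite dimensional Hopf algebras \cite{BK}, and both hold
for finite weak Hopf-Galois extensions \cite{K1}. The closest earlier
result is due to Casta\~no Iglesias and Kadison \cite{CIK}, who prove
that they agree for the quasi-Frobenius (QF) extensions of M\"uller
\cite{Mu}. They also remark that a left QF, right D2 extension is left
D2. To our knowledge, no extension separating the two conditions has
been found before.

In this paper we construct such an extension, and we prove that one side
suffices under hypotheses which need not be of Frobenius type. Section~2
describes the endomorphism ring of a left D2 extension as a bimodule. In
Section~3 we show that a left D2 extension is right D2 if $R$ is
semisimple, or if $R$ is semilocal and $M|N$ is split, separable or left
QF (Theorem~\ref{thm:semilocal}). So the full duality theorem of
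\cite{KS} holds under a one-sided hypothesis for, among others, all split
and all separable extensions of finite dimensional algebras. Section~4
translates properties of an extension $\End P_N\,|\,N$ into properties of
the bimodule $P$. Section~5 contains our main result,
Theorem~\ref{thm:main}: there is a biseparable, left QF, left D2
extension for which the second pairing in (\ref{eq:pairings}) is
degenerate. It is neither right D2 nor right QF. The table summarizes
these results.

\begin{table}[ht]
\footnotesize
\begin{tabular}{|l|l|l|}\hline\hline
\emph{Left D2 extension} & \emph{Centralizer} & \emph{Right D2?}\\ \hline
Frobenius or QF & arbitrary & yes \cite{KK,CIK}\\
split, separable or left QF & semilocal & yes (Theorem~\ref{thm:semilocal})\\
arbitrary & semisimple & yes (Theorem~\ref{thm:semilocal})\\
biseparable and left QF & arbitrary & not always (Theorem~\ref{thm:main})\\
\hline\hline
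\end{tabular}
\end{table}

Section~6 concerns the theorem that D2 biseparable extensions are QF
\cite[Theorem 7.4]{KS}. Finite dimensional examples show that its
hypothesis cannot be relaxed to depth three, and that its conclusion
cannot be strengthened to Frobenius. This answers a problem in
\cite[Section 7]{KS}, as well as \cite[Problem 3.8]{CK}. We do not settle
the question of chirality for arbitrary extensions of finite dimensional
algebras.

\tableofcontents

We follow the notation of \cite{KS}. A ring extension $M|N$ is a unital
homomorphism $N\to M$, and sums are suppressed in $b=b^1\ot b^2$. We
abbreviate ``finitely generated'' to f.g. We put
\[
T=M\ot_N M,\qquad \cE=\End M_N,\qquad M^*=\Hom(M_N,N_N),
\]
where $\cE$ is an $M$-$M$-bimodule by $(mfm')(x)=mf(m'x)$. Left
multiplication by $m$ is $\lambda(m)\in\cE$. We write $V\in\add U$ if $V$
is isomorphic to a direct summand of some $U^n$; subscripts on $U$
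indicate the bimodule structure meant.

The extension is \emph{split} if there is an $N$-$N$-bimodule map
$E\colon M\to N$ with $E(1)=1$, and \emph{separable} if the
multiplication $T\to M$ has an $M$-$M$-bimodule section. Suppose that
$M_N$ and ${}_NM$ are f.g.\ projective. Then $M|N$ is \emph{biseparable}
if it is split and separable, \emph{Frobenius} if $M^*\cong{}_NM_M$, and
\emph{left QF} if $M^*\in\add{}_NM_M$. It is \emph{right QF} if
$M^{\op}|N^{\op}$ is left QF; on dualizing, this says that
$M\in\add{}_N(M^*)_M$. A ring is \emph{semilocal} if it is semisimple
Artinian modulo its Jacobson radical.

\subsection{H-equivalence and duality}

Modules $U$ and $V$ are \emph{H-equivalent} \cite{Hi} if
$\add U=\add V$. Under a finiteness condition, one inclusion gives the
other.

\begin{lem}\label{lem:count}
Suppose that $V\in\add U$, that $\Gamma=\End U$ is semilocal, and that
$\End V$ is isomorphic or anti-isomorphic to $\Gamma$. Then
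$U\in\add V$.
\end{lem}
\begin{proof}
The functor $\Hom(U,-)$ is an equivalence from $\add U$ to the f.g.\
projective right $\Gamma$-modules. Let $Q=\Hom(U,V)$ and let $J$ be the
radical of $\Gamma$. Modulo its radical, $\End V\cong\End Q_\Gamma$ is
$\End(Q/QJ)$ \cite[\S17]{AF}. The number of simple factors of this ring
is the number of isomorphism types of simple summands of $Q/QJ$. By
hypothesis it equals the number of simple factors of $\Gamma/J$. Thus
every simple $\Gamma$-module is a quotient of the projective module $Q$,
so $Q$ is a generator. Hence $\Gamma\in\add Q$ and $U\in\add V$.
\end{proof}

We use the following standard facts. If an $S$-$S$-bimodule $V$ is f.g.\
projective on the right and $W=V^*=\Hom(V_S,S_S)$, there are bimodule maps
\[
\mathrm{ev}\colon W\ot_S V\to S,\qquad
\mathrm{coev}\colon S\to V\ot_S W
\]
satisfying the triangle identities
\begin{equation}\label{eq:triangle}
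(1\ot\mathrm{ev})(\mathrm{coev}\ot1)=\id_V,\qquad
(\mathrm{ev}\ot1)(1\ot\mathrm{coev})=\id_W.
\end{equation}
Conversely, the existence of such maps implies that $V_S$ is f.g.\
projective and $W\cong V^*$. In this situation ${}_SW$ is f.g.\
projective, and the bimodule endomorphism rings of $V$ and $W$ are
anti-isomorphic.

\section{One-Sided Depth 2 Extensions}

In this section $M|N$ is left D2. We first recall what this says about
${}_M\cE_N$, and then compute ${}_N\cE_M$.

By \cite[Lemma 3.6]{KS} there is a left D2 quasibasis: finitely many
$b_i\in B$ and $\beta_i\in A$ with
\begin{equation}\label{eq:qb}
\sum_i b_i^1\ot b_i^2\beta_i(m)=m\ot1\qquad(m\in M).
\end{equation}
By \cite[Theorem 3.10]{KS} the modules ${}_RA$ and $B_R$ are f.g.\
projective, where $r\cdot\alpha=\lambda(r)\alpha$ and
$b\cdot r=b^1\ot b^2r$. The product $bb'=b'^1b^1\ot b^2b'^2$ makes $B$ a
ring isomorphic to $\End{}_MT_M$.

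\begin{lem}[cf.\ {\cite[Corollary 3.11]{KS}}]\label{lem:dual}
The module $T_M$ is f.g.\ projective, and its dual bimodule is $\cE$.
Moreover $\cE\in\add{}_MM_N$ and $\End{}_M\cE_M\cong B^{\op}$.
\end{lem}
\begin{proof}
The map $f\mapsto(x\ot y\mapsto f(x)y)$ is an $M$-$M$-isomorphism
$\cE\to\Hom(T_M,M_M)$. Since $T\in\add{}_NM_M$, the module $T_M$ is
f.g.\ projective, and applying $\Hom(-_M,M_M)$ gives
$\cE\in\add{}_MM_N$. The last claim follows from $\End{}_MT_M\cong B$.
\end{proof}

Let $A_\lambda$ denote $A$ with the right $R$-action
$\alpha\cdot r=\alpha\circ\lambda(r)$. This is not one of the two actions
underlying the coproduct of $A$. For $\alpha\in A$ and $b\in B$ we write
$\alpha\ract b=b^1\alpha(b^2-)$, which again lies in $A$.

\begin{pro}\label{pro:kappa}
The module $A_\lambda$ is finitely generated, and
\[
\kappa\colon A_\lambda\ot_R M\to\cE,\qquad
\alpha\ot m\mapsto\alpha\circ\lambda(m)
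\]
is an isomorphism of $N$-$M$-bimodules. Consequently
$\cE\in\add{}_NM_M$ if and only if $A_\lambda$ is projective.
\end{pro}
\begin{proof}
Clearly $\kappa$ is an $N$-$M$-bimodule map. Define
\[
\kappa'(f)=\sum_{i,j}(\beta_i\ract b_j)\ot\beta_j\bigl(f(b_i^1)b_i^2\bigr).
\]
Put $m_i=f(b_i^1)b_i^2$. Two applications of (\ref{eq:qb}) give
\begin{equation}\label{eq:kk}
\kappa\kappa'(f)(z)=\sum_{i,j}b_j^1\beta_i\bigl(b_j^2\beta_j(m_i)z\bigr)
=\sum_i m_i\beta_i(z)=f(z).
\end{equation}
If $f\in A$, then $m_i$ and $\beta_j(m_i)$ lie in $R$. So the elements
$\beta_i\ract b_j$ generate $A_\lambda$.

Now fix $\alpha\in A$, and define $\gamma_{ij}\in A$ by
$\gamma_{ij}(x)=\beta_j(\alpha(xb_i^1)b_i^2)$. For
$f=\alpha\circ\lambda(x)$, Eq.~(\ref{eq:kk}) reads
\begin{equation}\label{eq:gamma}
\sum_{i,j}(\beta_i\ract b_j)\bigl(\gamma_{ij}(x)z\bigr)=\alpha(xz).
\end{equation}
By (\ref{eq:qb}) we have $\gamma_{ij}(m)=\sum_l r_{ijl}\beta_l(m)$, where
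$r_{ijl}=\gamma_{ij}(b_l^1)b_l^2\in R$. By (\ref{eq:gamma}) we have
$\sum_{i,j}(\beta_i\ract b_j)\circ\lambda(r_{ijl})
=\alpha\circ\lambda(b_l^1b_l^2)$, and $b_l^1b_l^2\in R$. Therefore
\[
\kappa'\kappa(\alpha\ot m)
=\sum_{i,j}(\beta_i\ract b_j)\ot\gamma_{ij}(m)
=\sum_l\alpha\ot b_l^1b_l^2\beta_l(m)=\alpha\ot m.
\]
So $\kappa$ is bijective. If $A_\lambda$ is projective, it follows that
$\cE\in\add{}_NM_M$. For the converse, apply $\Hom_{N-M}(M,-)$, which
sends $M$ to $R_R$ and $\cE$ to $A_\lambda$.
\end{proof}

\section{The Semilocal Case}

In this section we give conditions under which a left D2 extension is
right D2. The method is to show that one of the bimodules ${}_NM_N$ and
${}_MT_M$ is H-equivalent to its dual. The counting involved is modelled
on the familiar fact that duality permutes the indecomposable projective
objects of a finite tensor category; cf.\ \cite[Section 6.1]{EGNO}.

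\begin{lem}\label{lem:semilocal}
If $M|N$ is left D2 and $R$ is semilocal, then $A$ and $B$ are semilocal.
\end{lem}
\begin{proof}
By a theorem of Camps and Dicks \cite{CD}, a ring is semilocal if it has
a homomorphism to a semilocal ring which takes nonunits to nonunits. The
rings $\End B_R$ and $\End{}_RA$ are semilocal, being corners of matrix
rings over $R$ or $R^{\op}$. Left multiplication $B\to\End B_R$ and
right multiplication $A^{\op}\to\End{}_RA$ take nonunits to nonunits.
\end{proof}

\begin{pro}\label{pro:criteria}
Let $M|N$ be left D2 with $R$ semilocal. Then $M|N$ is right D2 if either
\begin{enumerate}
\item[(a)] $M_N$ is f.g.\ projective and $M^*\in\add{}_NM_N$, or
\item[(b)] $\cE\in\add{}_NM_M$.
\end{enumerate}
\end{pro}
\begin{proof}
Since $\cE\in\add{}_MM_N$ by Lemma~\ref{lem:dual}, it suffices to prove
that $T\in\add{}_M\cE_N$.

(a) The $N$-$N$-bimodules $M$ and $M^*$ have endomorphism rings $A$ and
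$A^{\op}$. Lemmas~\ref{lem:count} and~\ref{lem:semilocal} give
$M\in\add{}_N(M^*)_N$. Now apply ${}_MM\ot_N-$ and use
$M\ot_N M^*\cong\cE$.

(b) By the second identity in (\ref{eq:triangle}), the $M$-$M$-bimodule
$\cE$ is a direct summand of
\[
\cE\ot_M T\ot_M\cE\cong\cE\ot_N\cE.
\]
On the right, the first factor is in $\add{}_MM_N$ and the second is in
$\add{}_NM_M$. Hence $\cE\in\add{}_MT_M$. The bimodules $T$ and $\cE$
have endomorphism rings $B$ and $B^{\op}$, so Lemmas~\ref{lem:count}
and~\ref{lem:semilocal} give $T\in\add{}_M\cE_M$. Restrict the right
action to $N$.
\end{proof}

\begin{thm}\label{thm:semilocal}
Let $M|N$ be a left D2 extension with semilocal centralizer $R$. Then
$M|N$ is right D2 in each of the following cases:
\begin{enumerate}
\item $M|N$ is split;
\item $M|N$ is separable;
\item $M|N$ is left QF;
\item $A_\lambda$ is projective. This holds whenever $R$ is semisimple,
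and whenever $R$ lies in the image of $N$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $E\colon M\to N$ be a bimodule map with $E(1)=1$. Applying
$x\ot y\mapsto xE(y)$ to (\ref{eq:qb}) gives
$m=\sum_i b_i^1E(b_i^2\beta_i(m))$, so $M_N$ is f.g.\ projective (as
observed in \cite{KK}). Composition with $E$ exhibits $M^*$ as an
$N$-$N$-direct summand of $\cE$, and $\cE\in\add{}_NM_N$ by
Lemma~\ref{lem:dual}. So condition (a) holds.

(2) As $M$ is a direct summand of ${}_MT_M$, the bimodule $\cE$ is a
direct summand of $\cE\ot_M T\cong\cE\ot_N M$. The latter is in
$\add{}_MT_M$ by Lemma~\ref{lem:dual}. Since $T\in\add{}_NM_M$,
condition (b) holds.

(3) Condition (a) holds by restriction.

(4) Condition (b) holds by Proposition~\ref{pro:kappa}. Over a semisimple
ring all modules are projective. If $R$ lies in the image of $N$, then
$R$ is commutative and $\alpha\circ\lambda(r)=\lambda(r)\circ\alpha$, so
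$A_\lambda$ is the projective module ${}_RA$.
\end{proof}

Passing to opposite rings gives the mirror image of the theorem. Combined
with the results of \cite{KS} quoted in the introduction, the theorem
yields their duality under a one-sided hypothesis.

\begin{cor}
In each case of Theorem~\ref{thm:semilocal}, the bialgebroids $A$ and $B$
are f.g.\ projective over $R$ on both sides, and the pairings
{\rm(\ref{eq:pairings})} identify $B$ with both dual bialgebroids of $A$.
\end{cor}

\begin{cor}
Let $k$ be a commutative Noetherian ring, and let $M|N$ be a split or a
separable extension of $k$-algebras that are f.g.\ as $k$-modules. Then
$M|N$ is left D2 if and only if it is right D2.
\end{cor}
\begin{proof}
By symmetry we may assume that $M|N$ is left D2. It is right D2 exactly
when the composition map
\[
\Hom_{M-N}(M,T)\ot_k\Hom_{M-N}(T,M)\to\End{}_MT_N
\]
is onto. As $M$ and $T$ are finitely presented over $M\ot_kN^{\op}$, this
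can be tested after localizing at each maximal ideal of $k$. The
hypotheses pass to the localizations. For local $k$ the module-finite
algebra $R$ is semilocal, and Theorem~\ref{thm:semilocal} applies.
\end{proof}

\section{The Extension Defined by a Bimodule}

In this section we prepare for the examples by a Morita translation. Let
$N$ be a ring and let $P$ be an $N$-$N$-bimodule. We assume that
\begin{enumerate}
\item[(P1)] $P$ and $P^*=\Hom(P_N,N_N)$ are f.g.\ projective on both sides;
\item[(P2)] $N$ is a direct summand of the bimodule $P$.
\end{enumerate}
Let $M=\End P_N$, an extension of $N$ through the left action on $P$.

As $P_N$ is a progenerator, $M\cong P\ot_NP^*$. The functors $-\ot_NP^*$
and $P\ot_N-$ are equivalences from $N$-$N$-bimodules to
$N$-$M$-bimodules and to $M$-$N$-bimodules, respectively. They give the
correspondences
\begin{align}
P&\leftrightarrow{}_NM_M, & P\ot_NP^*\ot_NP&\leftrightarrow{}_NT_M,
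\label{eq:left}\\
P^*&\leftrightarrow{}_MM_N, & P^*\ot_NP\ot_NP^*&\leftrightarrow{}_MT_N.
\label{eq:right}
\end{align}
We write $P^{**}$ for the right dual $\Hom(P^*_N,N_N)$ of $P^*$.

\begin{pro}\label{pro:morita}
The extension $M|N$ is biseparable. It is
\begin{enumerate}
\item left D2 iff $P\ot_NP^*\ot_NP\in\add P$;
\item right D2 iff $P^*\ot_NP\ot_NP^*\in\add P^*$;
\item left QF iff $P^{**}\in\add P$, right QF iff $P\in\add P^{**}$, and
Frobenius iff $P^{**}\cong P$.
\end{enumerate}
\end{pro}
\begin{proof}
By (P1), $M\cong P\ot_NP^*$ is f.g.\ projective over $N$ on both sides.
By (P2) there are $N$-central elements $u\in P$ and $\phi\in P^*$ with
$\phi(u)=1$. Then $E(m)=\phi(m(u))$ splits the extension. The
multiplication $T\to M$ is $1_P\ot\mathrm{ev}\ot1_{P^*}$, and
$\mathrm{ev}$ has the bimodule section $n\mapsto n\phi\ot u$. So the
extension is separable.

Claims (1) and (2) follow from (\ref{eq:left}) and (\ref{eq:right}).
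Claim (3) follows from the $N$-$M$-isomorphisms
\[
M^*\cong\Hom\bigl((P\ot_NP^*)_N,N_N\bigr)\cong\Hom(P_N,P^{**}_N)
\cong P^{**}\ot_NP^*.\qedhere
\]
\end{proof}

\section{The General Case}

In this section we construct a left D2 extension which is not right D2.
By Proposition~\ref{pro:morita}, we want a single bimodule $P$ such that
$\add P$ is closed under tensor products and duals, although
$P\notin\add P^*$. A duality which is not surjective is familiar from
Hopf algebras with nonbijective antipode \cite{T1}. The difficulty is to
contain the whole category in one dualizable object. We do so in a
category of relations, where infinite sets are dualizable (cf.\
\cite{KL}), and linearize only afterwards. The asymmetry is supplied by
Lambek's ordered monoid of monotone maps of the integers \cite{La}.

Throughout, $k$ is a nonzero commutative ring.

\subsection{Monotone maps}

Let $G$ be the set of nondecreasing maps $f\colon\ZZ\to\ZZ$ such that
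$f(n)=n$ for $n\ll0$ and $f(n)-n$ is constant for $n\gg0$. It is a
countable monoid under composition. It is ordered pointwise, composition
is monotone in both variables, and $G$ is closed under pointwise minima.
For $f\in G$, the maps
\[
f^l(m)=\min\{n\mid f(n)\ge m\},\qquad f^r(m)=\max\{n\mid f(n)\le m\}
\]
belong to $G$ and satisfy
\begin{equation}\label{eq:adjoint}
f^lf\le\id\le ff^l,\qquad (f^r)^l=f.
\end{equation}
Consider the submonoid $H$ and its element $p$ given by
\[
H=\{h\in G\mid h(n)=n\text{ for all }n\le0\},\qquad
p(n)=\begin{cases}n&n\le0,\\ n-1&n\ge1.\end{cases}
\]

\begin{lem}\label{lem:H}
We have $p\le\id$. For every $h\in H$ we have $h^l\in H$ and
$h^l\not\le p$.
\end{lem}
\begin{proof}
The first claim is clear. Since $h(n)=n$ for $n\le0$, we get $h^l(m)=m$
for $m\le0$, and $h^l(1)\ge1>p(1)$.
\end{proof}

\subsection{Labelled relations}

We define a monoidal category $\cC$. An object is a countable set $Y$ in
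which each element $y$ carries a label $\bar y\in G$. A morphism $Y\to Z$
is a relation $\sigma\subseteq Z\times Y$ such that
\[
(z,y)\in\sigma\ \Longrightarrow\ \bar y\le\bar z.
\]
Morphisms compose as relations. The object $Y\ot Z$ is the set
$Y\times Z$, with $(y,z)$ labelled $\bar y\bar z$. The tensor product of
morphisms is the product of relations, and the unit $\one$ is a point $*$
labelled $\id$. We suppress the evident associativity and unit bijections.

Let $Y^l$ and $Y^r$ be the set $Y$ with labels $\bar y^{\,l}$ and
$\bar y^{\,r}$. By (\ref{eq:adjoint}), the relations
\[
\{(*,(y,y))\mid y\in Y\}\colon Y^l\ot Y\to\one,\qquad
\{((y,y),*)\mid y\in Y\}\colon\one\to Y\ot Y^l
\]
are morphisms. Both composites in (\ref{eq:triangle}) are the equality
relation on $Y$, so $Y^l$ is a dual of $Y$. Also $(Y^r)^l=Y$.

Define two objects, each labelled by the second coordinate:
\[
\Omega=\NN\times G,\qquad X=\NN\times H.
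\]
The graph of a label-preserving injection is a morphism, and the converse
relation is a left inverse of it. This proves the next lemma.

\begin{lem}\label{lem:retract}
Every object of $\cC$ is a retract of $\Omega$. Every object whose labels
lie in $H$ is a retract of $X$.
\end{lem}

\subsection{Linearization}

Let $\cD$ have the same objects as $\cC$, with $\cD(Y,Z)$ the free
$k$-module on the set $\cC(Y,Z)$. Composition and tensor product are
extended bilinearly. Note that addition in $\cD$ is formal, and that the
empty relation $\varnothing$ is a basis element, not zero. Put
\[
N=\cD(\Omega,\Omega),\qquad F(Y)=\cD(\Omega,\Omega\ot Y).
\]
Then $F(Y)$ is an $N$-$N$-bimodule by $n\cdot f\cdot n'=(n\ot1_Y)fn'$,
and $F$ is a functor by $F(\sigma)(f)=(1_\Omega\ot\sigma)f$. For all
objects $Y$ and $Z$, composition gives a bijection
\begin{equation}\label{eq:yoneda}
\cD(Y,Z)\stackrel{\cong}{\longrightarrow}
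\Hom\bigl(\cD(\Omega,Y)_N,\cD(\Omega,Z)_N\bigr).
\end{equation}
Indeed, this is clear for $Y=\Omega$, and it passes to retracts.

\begin{lem}\label{lem:F}
The functor $F$ from $\cD$ to $N$-$N$-bimodules is strong monoidal. Each
$F(Y)$ is f.g.\ projective on both sides, and $F(Y)^*\cong F(Y^l)$.
\end{lem}
\begin{proof}
The map
\[
\cD(\Omega,W)\ot_NF(Z)\to\cD(\Omega,W\ot Z),\qquad
f\ot g\mapsto(f\ot1_Z)g
\]
is well defined and natural in $W$ and $Z$. It is bijective for
$W=\Omega$, hence for all $W$ by Lemma~\ref{lem:retract}. For
$W=\Omega\ot Y$ it is a bimodule isomorphism
$F(Y)\ot_NF(Z)\cong F(Y\ot Z)$. These isomorphisms are associative, since
both ways of multiplying $f\in F(Y)$, $g\in F(Z)$ and $h\in F(Z')$ give
$(f\ot1_Z\ot1_{Z'})(g\ot1_{Z'})h$. For $F(\one)=N$ they are the module
actions. So $F$ is strong monoidal.

It therefore preserves the triangle identities. Hence $F(Y)_N$ is f.g.\
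projective with dual $F(Y^l)$, and $F(Y)\cong F(Y^r)^*$ is f.g.\
projective on the left.
\end{proof}

Put $P=F(X)$, so that $P^*\cong F(X^l)$. We do not need $F$ to be full;
the next lemma gives enough control of arbitrary bimodule maps.

\begin{lem}\label{lem:key}
There is a nonzero bimodule map $\pi\colon P\to N$ such that $\pi\tau=0$
for every bimodule map $\tau\colon P^*\to P$.
\end{lem}
\begin{proof}
Choose $x_0\in X$ with label $p$. As $p\le\id$, the relation
$\theta=\{(*,x_0)\}$ is a morphism $X\to\one$. Let
$\pi=F(\theta-\varnothing)$. This is composition with
$1_\Omega\ot\theta-\varnothing$, a difference of distinct basis elements.
So $\pi\ne0$ by (\ref{eq:yoneda}).

Let $\tau\colon F(X^l)\to F(X)$ be a bimodule map. By (\ref{eq:yoneda}),
it is composition with a unique $t\in\cD(\Omega\ot X^l,\Omega\ot X)$, and
\[
(n\ot1)t=t(n\ot1)\qquad(n\in N).
\]
For each object $Z$ choose $s_Z\colon Z\to\Omega$ and
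$r_Z\colon\Omega\to Z$ with $r_Zs_Z=1_Z$, taking identities for
$Z=\Omega$. Set
\[
t_Z=(r_Z\ot1)\,t\,(s_Z\ot1)\in\cD(Z\ot X^l,Z\ot X).
\]
For $f\colon Z\to Z'$ we have $s_{Z'}fr_Z\in N$, whence
\begin{equation}\label{eq:natural}
\begin{split}
(f\ot1)t_Z&=(r_{Z'}\ot1)(s_{Z'}fr_Z\ot1)\,t\,(s_Z\ot1)\\
&=(r_{Z'}\ot1)\,t\,(s_{Z'}f\ot1)=t_{Z'}(f\ot1).
\end{split}
\end{equation}

Let $\Omega'$ be the set $\Omega$ with labels $\min(\bar\omega,\id)$, and
let $\Omega''$ be the set $\Omega$ with all labels $\id$. The equality
relation defines morphisms $\Omega'\to\Omega$ and $\Omega'\to\Omega''$.
Composing with an equality relation does not change the underlying set of
a relation. So (\ref{eq:natural}) shows that $t=t_\Omega$, $t_{\Omega'}$
and $t_{\Omega''}$ are one and the same linear combination
$\sum_\sigma c_\sigma\sigma$ of relations on the set $\Omega\times X$.

In particular, each $\sigma$ with $c_\sigma\ne0$ is a morphism
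$\Omega''\ot X^l\to\Omega''\ot X$. Every label in its source has the form
$h^l$ with $h\in H$, while the elements $(\omega,x_0)$ of its target have
label $p$. By Lemma~\ref{lem:H}, $\sigma$ relates nothing to any
$(\omega,x_0)$. Thus
$(1_\Omega\ot\theta)\sigma=\varnothing=\varnothing\sigma$. It follows
that $(1_\Omega\ot\theta-\varnothing)t=0$, that is, $\pi\tau=0$.
\end{proof}

\subsection{The extension}

Let $M=\End P_N$. By (\ref{eq:yoneda}),
$M\cong\cD(\Omega\ot X,\Omega\ot X)$. So $N\to M$ is the inclusion of
monoid algebras induced by the embedding of monoids
\[
\cC(\Omega,\Omega)\to\cC(\Omega\ot X,\Omega\ot X),\qquad
\sigma\mapsto\sigma\ot1_X.
\]

\begin{thm}\label{thm:main}
For every nonzero commutative ring $k$, the extension $M|N$ of monoid
$k$-algebras has the following properties.
\begin{enumerate}
\item It is biseparable, left D2 and left QF.
\item There is a nonzero $\alpha\in A$ with $b^1\alpha(b^2)=0$ for all
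$b\in B$. The map $M\ot_RB\to M\ot_NM$, $m\ot b\mapsto mb$, is not onto.
\item It is neither right D2 nor right QF.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemma~\ref{lem:H}, the objects $\one$, $X^l$, $(X^l)^l$ and
$X\ot X^l\ot X$ have labels in $H$, so they are retracts of $X$. By
Lemma~\ref{lem:F}, condition (P1) holds, and each of
\[
N,\qquad P^*,\qquad P^{**},\qquad P\ot_NP^*\ot_NP
\]
is a direct summand of $P$. Now apply Proposition~\ref{pro:morita}.

(2) Dualizing (P2) gives a split monomorphism of bimodules
$j\colon N\to P^*$. Hence there is also a split epimorphism
$q\colon P^*\ot_NP\ot_NP^*\to P$. By Lemma~\ref{lem:key}, the map
$j\pi q$ is nonzero, and its composite with every bimodule map
$P^*\to P^*\ot_NP\ot_NP^*$ vanishes. Under (\ref{eq:right}) it becomes a
nonzero $M$-$N$-bimodule map $\xi\colon T\to M$ whose composite with
every $M$-$N$-bimodule map $M\to T$ vanishes.

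For $b\in B$, the assignment $m\mapsto mb$ is such a map. So
$\xi(MB)=0$, and $MB\ne T$. Define $\alpha\in A$ by
$\alpha(m)=\xi(1\ot m)$. Then $\xi(x\ot y)=x\alpha(y)$. Therefore
$\alpha\ne0$ and $b^1\alpha(b^2)=\xi(b)=0$ for all $b\in B$.

(3) If $M|N$ were right D2, then $\id_T$ would be a finite sum of
$M$-$N$-bimodule maps factoring through $M$, which would force $\xi=0$.
Likewise Lemma~\ref{lem:key} gives $P\notin\add P^*$. Dualizing
$P^*\in\add P$ gives $P^{**}\in\add P^*$. So $P\notin\add P^{**}$, and
$M|N$ is not right QF.
\end{proof}

\begin{rmk}
The functionals on a projective module separate its elements. So by (2)
the second duality of \cite[Corollary 5.3]{KS} fails here, although the
first holds. The extension satisfies all four conditions of
Theorem~\ref{thm:semilocal}, the fourth by Proposition~\ref{pro:kappa}
and the proof of the separable case. Thus the hypothesis that $R$ be
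semilocal cannot be omitted from that theorem, even if all four
conditions are imposed together.
\end{rmk}

\section{The Biseparable Case}

Caenepeel and Kadison asked whether biseparable extensions are Frobenius,
or at least QF \cite[Problems 3.5 and 3.8]{CK}. The first question was
answered negatively in \cite{GLNS}, by an Ore extension containing
$\mathbb{F}_2[x]$. For D2 extensions the second has a positive answer
\cite[Theorem 7.4]{KS}, and the case of depth three was left there as a
problem. Theorem~\ref{thm:main} shows that this positive answer needs the
D2 condition on both sides. In this section we show that it is sharp in
two further respects. Here $k$ is any field.

Recall from \cite[Section 7]{KS} that $M|N$ is \emph{right depth three}
if $M\ot_NM\ot_NM$ and $M\ot_NM$ are H-equivalent $\cE$-$N$-bimodules.
Left depth three is the mirror condition. If $T$ and $M$ are H-equivalent
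$N$-$N$-bimodules, then tensoring with $M$ on either side shows that both
conditions hold.

\begin{thm}
Let $S$ be the algebra of $2\times2$ matrices over $k$ and $N$ its
subalgebra of upper triangular matrices. Embed $N$ diagonally in the
$7$-dimensional algebra $M=N\times S$. Then $M|N$ is biseparable and of
left and right depth three, but it is neither left nor right QF.
\end{thm}
\begin{proof}
In terms of matrix units, $e_{11}S=e_{11}N$ and $Se_{22}=Ne_{22}$. Hence
\[
S_N\cong(e_{11}N)^2,\qquad {}_NS\cong(Ne_{22})^2,
\]
and $M$ is projective over $N$ on both sides. Moreover $S\ot_NS$ has
dimension $4$, so the multiplication $S\ot_NS\to S$ is bijective. In
particular $s\ot1=1\ot s$ for $s\in S$. With $z=(0,1)\in M$, it follows
that $(1-z)\ot(1-z)+z\ot z$ is a separability element. The first
projection $M\to N$ splits the extension.

As $N$-$N$-bimodules, $M\cong N\oplus S$ and $T\cong N\oplus S^3$. These
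are H-equivalent, so $M|N$ has depth three on both sides.

If $M|N$ were left QF, then the left $N$-module $M^*z$ would lie in
$\add(Mz)=\add(Ne_{22})$. But
\[
M^*z\cong\Hom(S_N,N_N)\cong(Ne_{11})^2,
\]
where $Ne_{11}$ has dimension $1$, whereas $Ne_{22}$ is indecomposable of
dimension $2$. This contradicts the Krull--Schmidt theorem. Reflection in
the antidiagonal identifies $M|N$ with $M^{\op}|N^{\op}$, so $M|N$ is not
right QF either.
\end{proof}

The second example uses the monoidal category $\add(N\oplus N\ot_kN)$ of
a self-injective algebra $N$, which is well known from the work of
Mazorchuk and Miemietz \cite{MM}.

\begin{thm}
There is a D2 biseparable extension of finite dimensional $k$-algebras
which is not Frobenius.
\end{thm}
\begin{proof}
Let $N$ be the path algebra of the quiver $1\rightleftarrows2$ modulo
the paths of length two, with vertex idempotents $e_1,e_2$. Write $1'=2$
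and $2'=1$. Then $\Hom_k(Ne_i,k)\cong e_{i'}N$. The four pairwise
nonisomorphic bimodules $P_{ij}=Ne_i\ot_ke_jN$ therefore satisfy
\[
P_{ij}^*\cong\Hom_k(Ne_i,Ne_j)\cong P_{ji'},\qquad
P_{ij}^{**}\cong P_{i'j'}.
\]
Put $U=N\oplus\bigoplus_{i,j}P_{ij}\cong N\oplus(N\ot_kN)$. Then
$U^*\cong U$, and $\add U$ is closed under $\ot_N$.

Let $P=U\oplus P_{11}$. It satisfies (P1) and (P2), and
$\add P=\add U=\add P^*$. By Proposition~\ref{pro:morita}, the extension
$\End P_N\,|\,N$ is biseparable and D2. However
$P^{**}\cong U\oplus P_{22}$, which is not isomorphic to $P$ by the
Krull--Schmidt theorem. So the extension is not Frobenius.
\end{proof}

The algebras in Theorem~\ref{thm:main} are infinite dimensional. We leave
open whether a left D2 extension of finite dimensional algebras must be
right D2. By Theorem~\ref{thm:semilocal}, a counterexample could be
neither split, separable nor left QF, and its centralizer could not be
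semisimple.

\begin{thebibliography}{GLNS}

\bibitem[AF]{AF} F.W. Anderson and K.R. Fuller, \emph{Rings and
Categories of Modules}, 2nd ed., Springer, 1992.

\bibitem[BK]{BK} R. Boltje and B. K\"ulshammer, On the depth 2 condition
for group algebra and Hopf algebra extensions, \emph{J. Algebra}
\textbf{323} (2010), 1783--1796.

\bibitem[CK]{CK} S. Caenepeel and L. Kadison, Are biseparable extensions
Frobenius?, \emph{K-Theory} \textbf{24} (2001), 361--383;
arXiv:math/0104019.

\bibitem[CD]{CD} R. Camps and W. Dicks, On semilocal rings,
\emph{Israel J. Math.} \textbf{81} (1993), 203--211.

\bibitem[CIK]{CIK} F. Casta\~no Iglesias and L. Kadison, Similarity,
codepth two bicomodules and QF bimodules, arXiv:0712.4362.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik,
\emph{Tensor Categories}, Amer. Math. Soc., 2015.

\bibitem[GLNS]{GLNS} J. G\'omez-Torrecillas, F.J. Lobillo, G. Navarro and
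J.P. S\'anchez-Hern\'andez, Biseparable extensions are not necessarily
Frobenius, arXiv:1909.09426.

\bibitem[Hi]{Hi} K. Hirata, Some types of separable extensions of rings,
\emph{Nagoya Math. J.} \textbf{33} (1968), 107--115.

\bibitem[K1]{K1} L. Kadison, Galois theory for bialgebroids, depth two
and normal Hopf subalgebras, arXiv:math/0502188; see also A note on
Galois theory for bialgebroids, arXiv:math/0501008.

\bibitem[K2]{K2} L. Kadison, Codepth two and related topics,
arXiv:math/0601001.

\bibitem[KK]{KK} L. Kadison and B. K\"ulshammer, Depth two, normality and
a trace ideal condition for Frobenius extensions, arXiv:math/0409346.

\bibitem[KS]{KS} L. Kadison and K. Szlach\'anyi, Dual bialgebroids for
depth two ring extensions, arXiv:math/0108067.

\bibitem[KL]{KL} G.M. Kelly and M.L. Laplaza, Coherence for compact
closed categories, \emph{J. Pure Appl. Algebra} \textbf{19} (1980),
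193--213.

\bibitem[La]{La} J. Lambek, Type grammar revisited, in: \emph{Logical
Aspects of Computational Linguistics}, Lecture Notes in Comput. Sci.
\textbf{1582}, Springer, 1999, 1--27.

\bibitem[Lu]{Lu} J.-H. Lu, Hopf algebroids and quantum groupoids,
\emph{Internat. J. Math.} \textbf{7} (1996), 47--70.

\bibitem[MM]{MM} V. Mazorchuk and V. Miemietz, Cell 2-representations of
finitary 2-categories, \emph{Compos. Math.} \textbf{147} (2011),
1519--1545.

\bibitem[Mu]{Mu} B. M\"uller, Quasi-Frobenius-Erweiterungen,
\emph{Math. Z.} \textbf{85} (1964), 345--368.

\bibitem[T1]{T1} M. Takeuchi, Free Hopf algebras generated by coalgebras,
\emph{J. Math. Soc. Japan} \textbf{23} (1971), 561--582.

\bibitem[T2]{T2} M. Takeuchi, Groups of algebras over
$A\otimes\overline{A}$, \emph{J. Math. Soc. Japan} \textbf{29} (1977),
459--492.

\end{thebibliography}

\end{document}
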